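\documentclass[10pt,reqno,oneside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\pp}{\mathfrak p}
\newcommand{\pa}{\partial}
\newcommand{\un}{\underline}

\begin{document}

\title[Simple roots of generalized Vorob'ev-Yablonski polynomials]{Simple Roots of Generalized Vorob'ev-Yablonski Polynomials of Large Degree}
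\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clarkson and Mansfield conjectured that the polynomials which build the rational solutions of the second Painlev\'e hierarchy have only simple roots away from the origin. We prove that in every member of the hierarchy this holds for all but finitely many of the polynomials. The same is true for arbitrary fixed complex values of the lower times. The proof interpolates the Hankel determinants of Balogh, Bertola and Bothner $2$-adically over the Jacobians of a family of Artin-Schreier curves, and combines the outcome with bounded gaps between primes.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

The second Painlev\'e equation $u_{xx}=xu+2u^3+\alpha$ is the first of an infinite sequence of equations. To write them down, put $\pa=\mathrm d/\mathrm dx$ and define
\[
\pa\cL_{k+1}[w]=\big(\pa^3+4w\pa+2w_x\big)\cL_k[w],\qquad \cL_0=\tfrac12,\qquad E_k[u]=(\pa+2u)\cL_k\big[u_x-u^2\big],
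\]
with $\cL_k[0]=0$ for $k\ge1$. Given $N\in\Z_{\ge1}$ and $\un t=(t_3,\dots,t_{2N-1})\in\C^{N-1}$, the $N$-th member of the Painlev\'e II hierarchy is
\begin{equation}\label{PII}
E_N[u]=\sum_{k=1}^{N-1}(2k+1)t_{2k+1}E_k[u]+xu+\alpha .
\end{equation}
Its rational solutions come from the Schur polynomials of the staircase partitions $(n,n-1,\dots,1)$. Set $t_{2N+1}=-\frac1{2N+1}$ and
\begin{equation}\label{fg}
g(z)=\sum_{k=1}^N4^kt_{2k+1}z^{2k+1},\qquad f(z)=xz+g(z),\qquad e^{f(z)}=\sum_{k\in\Z}h_kz^k .
\end{equation}
The \emph{generalized Vorob'ev-Yablonski polynomials} \cite{CM,KD,BBB} are
\begin{equation}\label{Qdef}
Q_n(x)=\mathcal Q_n^{[N]}(x;\un t)=s_n(x)\prod_{k=1}^n(2k-1)!!,\qquad s_n(x)=\det\big[h_{n+1-2j+k}\big]_{j,k=1}^n .
\end{equation}
We put $Q_n=s_n=1$ for $n=-1,0$. The polynomial $Q_n$ is monic of degree $D_n=\frac12n(n+1)$, and
\begin{equation}\label{un}
u_n=\pa\ln\frac{Q_n}{Q_{n+1}},\qquad n\ge0,
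\end{equation}
solves \eqref{PII} with $\alpha=n+1$, see \cite[Section 2]{BBB}.

\subsection{The Clarkson-Mansfield conjecture}
The roots of $Q_n$ form regular patterns, which Clarkson and Mansfield \cite{CM} studied numerically for $\un t=0$. The region occupied by the roots as $n\to\infty$ was analyzed in \cite{BM,BB} for $N=1$, and by Balogh, Bertola and Bothner \cite{BBB} for general $N$. Clarkson and Mansfield also conjectured that, for $\un t=0$, \emph{all nonzero roots of $Q_n$ are simple}. This statement is assumed in the description of rogue wave patterns by Yang and Yang \cite{YY}.

For $N=1$ the conjecture is a theorem of Fukutani, Okamoto and Umemura \cite{FOU}. In that case there is a local reason: every pole of a solution of Painlev\'e II has residue $\pm1$. For $N\ge2$ equation \eqref{PII} also admits poles with residues $\pm2,\dots,\pm N$, and one has to show that the rational solutions avoid them. Wu and Zhang \cite{WZ} recently proved the conjecture for $n\le2N+1$ by means of sign-regular matrices. To our knowledge, the literature thus covers only finitely many $n$ for each $N\ge2$. Our main result covers all but finitely many, and it does not require $\un t=0$.

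\begin{theo}\label{main}
For every $N\in\Z_{\ge1}$ and every $\un t\in\C^{N-1}$ there is an integer $n_0=n_0(N,\un t)$ such that for all $n\ge n_0$:
\begin{enumerate}
\item every nonzero root of $\mathcal Q_n^{[N]}(x;\un t)$ is simple;
\item $\mathcal Q_n^{[N]}(x;\un t)$ and $\mathcal Q_{n+1}^{[N]}(x;\un t)$ have no common nonzero root;
\item every nonzero pole of the rational solution \eqref{un} has residue $\pm1$.
\end{enumerate}
\end{theo}

For $\un t=0$ the multiplicity of the root $x=0$ equals $D_c$, where $0\le c\le N$ is fixed by $n\equiv c$ or $n\equiv-c-1$ modulo $2N+1$, see \cite[Theorem 2]{YY}. This gives the following count.

\begin{corollary}
For every $N$ and all sufficiently large $n$, the polynomial $\mathcal Q_n^{[N]}(x;0)$ has exactly $D_n-D_c$ distinct nonzero roots.
\end{corollary}

In particular, for each choice of the large parameter, the assumption behind \cite[Theorem 3]{YY} holds for all rogue waves of sufficiently high order.

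\begin{remark}
Theorem \ref{main} falls short of the full conjecture. We do not exclude finitely many exceptions for $\un t=0$, and the proof gives no bound on $n_0$. For general $\un t$ exceptions do occur: if $N=2$, $x_0^5=-16$ and $t_3=x_0^3/12$, then $Q_3(x_0w)=x_0^6(w^6-5w^3+9w-5)$ has a triple root at $w=1$.
\end{remark}

\subsection{Exceptional indices}
From now on $N$ and $\un t$ are fixed, and $K=\Q(\un t)$.

\begin{definition}
An index $n\ge0$ is \emph{exceptional} if $Q_n$ and $Q_{n+1}$ have a common nonzero root.
\end{definition}

By Lemma \ref{local} below, all three assertions of Theorem \ref{main} hold when $n$ is not exceptional. The theorem is therefore a consequence of the next two statements.

\begin{theo}\label{SML}
All but finitely many exceptional indices are the first term of an infinite arithmetic progression of exceptional indices.
\end{theo}

\begin{theo}\label{noAP}
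No infinite arithmetic progression consists of exceptional indices.
\end{theo}

Theorem \ref{SML} is of Skolem-Mahler-Lech type. Our starting point is the identity of \cite{BBB} which writes $s_n^2$ as a Hankel determinant. Modulo $2$, the generating function of the moments satisfies $\eta^2+\eta=f(z)$, and the step $n\mapsto n+1$ becomes a translation on the Jacobian of this curve. The link between continued fractions and such translations is classical, see \cite{AR}. Zannier \cite{Z} combined it with Skolem's $p$-adic method for a fixed hyperelliptic curve.

Two further difficulties arise here. In characteristic zero the generating function is transcendental. Moreover the roots of $Q_n$ visit infinitely many residue discs as $n$ grows, and each disc has its own curve. We handle all discs at once by showing that the $2$-adic digits of the interpolating functions are, up to Frobenius, regular functions on the family of Jacobians. This use of Witt coordinates and of the Noetherian property is inspired by Buium's work on torsion and Teichm\"uller points \cite{Bu1,Bu2}.

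Theorem \ref{noAP} uses odd primes. Each prime close to $n$ imposes a congruence on the number of common roots of $Q_n$ and $Q_{n+1}$, and the Maynard-Tao theorem \cite{May} supplies indices which are close to many primes.

\subsection{Outline of paper}
Section \ref{reminder} collects the identities we need and bounds the multiplicity of a root after reduction. Theorem \ref{SML} is proved in Section \ref{two} and Theorem \ref{noAP} in Section \ref{odd}. The latter needs the fact that $Q_n$ and $Q_{n+1}$ have $o(n^2)$ common roots, which we derive from \eqref{PII} in Appendix \ref{app}.

\section{The polynomials $s_n$ and their reductions}\label{reminder}

\subsection{Known identities}
The polynomials \eqref{Qdef} obey the recursion (see \cite{KD} and \cite[Section 1]{BBB})
\begin{equation}\label{rec}
Q_{n+1}Q_{n-1}=Q_n^2\Big\{x+2\sum_{k=1}^N(2k+1)t_{2k+1}\cL_k\big[2\pa^2\ln Q_n\big]\Big\},\qquad n\ge0 .
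\end{equation}
The remaining formul\ae\ of this section hold for any odd polynomial $g=g_3z^3+\dots+g_{2N+1}z^{2N+1}$ in place of \eqref{fg}. We have the Burchnall-Chaundy relation \cite{AM} and the Miura relation \cite[Section 2.4]{BBB},
\begin{equation}\label{bil}
s_{n+1}'s_{n-1}-s_{n+1}s_{n-1}'=s_n^2,\qquad s_{n+1}''s_n-2s_{n+1}'s_n'+s_{n+1}s_n''=0 .
\end{equation}
By \cite[Lemma 3.1]{BBB}, $2^ns_n^2$ is the Schur polynomial of the $n\times(n+1)$ rectangle formed from $e^{2f}$. Its Jacobi-Trudi determinant gives
\begin{equation}\label{hankel}
s_n^2=\pm\det\big[\mu_{j+k}\big]_{j,k=1}^n,\qquad \Phi(z)=\sum_{k\ge1}\mu_kz^k=\frac{e^{2f(z)}-1}{2}.
\end{equation}
Consequently $s_n(x)=0$ if and only if the Pad\'e problem
\begin{equation}\label{pade}
A_0(z)+A_1(z)\Phi(z)=\mathcal O\big(z^{2n+1}\big),\qquad \deg A_0\le n,\quad\deg A_1\le n-1,
\end{equation}
has a nonzero polynomial solution.

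Finally, let $\chi$ be the character of the symmetric group $S_{D_n}$ attached to the staircase. The Frobenius formula \cite[I.7]{Mac} reads
\[
Q_n=\sum_{\sigma\in S_{D_n}}\frac{\chi(\sigma)}{\chi(1)}\prod_{c}|c|\,g_{|c|},\qquad g_1=x,
\]
where $c$ runs over the cycles of $\sigma$. Central characters are integers, and at most $D_n^i$ permutations move exactly $i$ points. Hence
\begin{equation}\label{int}
Q_n\in\Z[x,g_3,\dots,g_{2N+1}],\quad\text{and the roots of $Q_n$ are $\mathcal O(n^2)$ for bounded complex $g_k$.}
\end{equation}
The formula also shows that replacing $g(z)$ by $g(\lambda z)$ multiplies all roots by $\lambda$.

\begin{lemma}\label{local}
A point is a common root of $Q_n$ and $Q_{n+1}$ if and only if the residue $\kappa\in\Z$ of $u_n$ at that point satisfies $|\kappa|\ge2$. Every multiple root of $Q_n$ is such a point.
\end{lemma}
\begin{proof}
Let $\nu,\nu'$ be the orders of $Q_n,Q_{n+1}$ at the point, so that $\kappa=\nu-\nu'$. The lowest term of the second identity in \eqref{bil} gives $\kappa^2=\nu+\nu'$. Thus $\nu=\frac12\kappa(\kappa+1)$ and $\nu'=\frac12\kappa(\kappa-1)$.
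\end{proof}

\subsection{Multiplicities after reduction}
Throughout the paper we put
\[
B=N(2N+1).
\]
Suppose that the coefficients of $g$ are integral elements of a valued field of characteristic zero and residue characteristic $p$. A bar denotes reduction.

If $p=2$, then $s_n$ has integral coefficients, because the constant in \eqref{Qdef} is odd. For integral $x$ the series $\Phi=\sum_{k\ge1}2^{k-1}f^k/k!$ is integral as well. From $\Phi^2+\Phi=\frac14(e^{4f}-1)$ we obtain
\begin{equation}\label{AS}
\bar\Phi^2+\bar\Phi=\bar f .
\end{equation}

If $p$ is odd, the coefficients of $e^{g}$ and $e^{2g}$ of degree less than $3p$ are integral, because $g=\mathcal O(z^3)$. The polynomials $\sum a_ix^i/i!$ with integral $a_i$ form a ring. Therefore
\begin{equation}\label{hurwitz}
s_n=\sum_ic_ix^i\quad\text{with all $i!\,c_i$ integral, provided $2n<3p$.}
\end{equation}

\begin{lemma}\label{mult}
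\begin{enumerate}
\item If $p=2$ and $\bar g\ne0$, then every root of $\bar s_n$ has multiplicity at most $B$.
\item If $p>2B+1$, $\bar g'\ne0$ and $2n<3p$, then one of $c_0,\dots,c_B$ in \eqref{hurwitz} is a unit.
\end{enumerate}
\end{lemma}
\begin{proof}
We work over the residue field, at the given root in case (1) and at $x=0$ in case (2). For $k\le n$ let $\nu_k$ be the order of $\bar s_k$ there. In case (2) we first discard the terms of degree at least $p$. Let $m\le n$ be the largest index with $\nu_m=0$, and put $r=n-m$. We may assume $r\ge1$, and we claim that $r\le2N$.

Define a linear functional on polynomials in $w$ of degree at most $2n-2$ by $\langle w^i\rangle=\bar\mu_{i+2}$. By \eqref{hankel} its Hankel determinant of size $m$ is nonzero, and those of sizes $m+1,\dots,m+r$ vanish. Let $P$ be the monic orthogonal polynomial of degree $m$. Suppose that $\langle w^{m+i}P\rangle\neq0$ for some $0\le i<r$, and take the least such $i$. The Gram matrix of $1,\dots,w^{m-1},P,wP,\dots,w^iP$ is then block diagonal, and its second block is anti-triangular with nonzero anti-diagonal. This contradicts the vanishing in size $m+i+1$. So $\langle w^iP\rangle=0$ for all $i<m+r$. With $A_1=z^mP(1/z)$ this means
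\[
A_0+A_1\bar\Phi=\mathcal O\big(z^{2m+r+2}\big)\quad\text{for some $A_0$ with }\deg A_0\le m+1 .
\]

In case (1), multiply by $A_0+A_1+A_1\bar\Phi$ and use \eqref{AS}. We find that $A_0^2+A_0A_1+A_1^2\bar f$ is divisible by $z^{2m+r+2}$. This polynomial is nonzero because $\bar f$ has odd degree, and its degree is at most $2m+2N+1$.

In case (2), put $A=A_0-\frac12A_1$, so that $A+\frac12A_1e^{2g}=\mathcal O(z^{2m+r+2})$. In particular $A\ne0$. Eliminating $e^{2g}$ between this relation and its derivative shows that $AA_1'-A'A_1+2\bar g'AA_1$ is divisible by $z^{2m+r+1}$. This polynomial is again nonzero and of degree at most $2m+2N+1$. The claim follows in both cases.

The first identity in \eqref{bil} gives $\nu_{k+1}+\nu_{k-1}-1\le2\nu_k$. In case (2) the identity is available modulo $x^{p-1}$, which suffices as long as $\nu_k\le B$. Starting from $\nu_m=0$, induction gives $\nu_{m+i}-\nu_{m+i-1}\le i$ for $1\le i\le r$. Hence $\nu_n\le\frac12r(r+1)\le B$.
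\end{proof}

\section{Proof of Theorem \ref{SML}}\label{two}

Fix a field isomorphism $\C\cong\overline\Q_2$. Let $\C_2$ be the completion of $\overline\Q_2$ and $\Bbbk=\overline\F_2$ its residue field. In this section we replace $g(z)$ by a suitable $g(\lambda z)$, so that $g$ is integral and $\bar g$ is monic, of degree $2\gamma+1$ with $1\le\gamma\le N$. This does not change the exceptional indices. Let $F$ be a finite extension of $\Q_2$ containing $K$ and $\lambda$, with ring of integers $O_F$, uniformizer $\pi$ and residue field $\F$. We write $W(\cdot)$ for Witt vectors and $[\,\cdot\,]$ for Teichm\"uller lifts.

The roots of $s_n$ are integral. For $a\in\Bbbk$, the polynomial $s_n([a]+\xi)$ is defined over an unramified extension of $F$. By Lemma \ref{mult} it has at most $B$ roots with $|\xi|<1$, and its Newton polygon shows that they satisfy $|\xi|\le|\pi|^{1/B}$. We replace $F$ by $F(\pi^{1/B})$ and $\pi$ by $\pi^{1/B}$. Then every root of every $s_n$ has the form
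\begin{equation}\label{disc}
x=[a]+\pi\xi,\qquad a\in\Bbbk,\quad|\xi|\le1 .
\end{equation}

\subsection{A uniform version of Skolem's argument}
Let $Y$ be an affine scheme of finite type over $\F$. Let $\cR(Y)$ be the perfection of its coordinate ring, that is, the direct limit along Frobenius. Put
\[
\cW(Y)=W(\cR(Y))\otimes_{W(\F)}O_F .
\]
Every $c\in\cW(Y)$ has a unique expansion $\sum_{i\ge0}[c_i]\pi^i$ with $c_i\in\cR(Y)$. Each $y\in Y(\Bbbk)$ defines a ring homomorphism $c\mapsto c(y)=\sum[c_i(y)]\pi^i\in\C_2$. The condition $c(y)\equiv0\bmod\pi^k$ is Zariski closed, and it holds for all $y$ only if $\pi^k$ divides $c$. If $|c(y)|=1$ for all $y$, then $c$ is a unit. Angular brackets will denote power series whose coefficients tend to zero $\pi$-adically.

\begin{lemma}\label{skolem}
Let $\Delta_0,\Delta_1\in\cW(Y)\langle\xi,\theta\rangle$ and $c\in\cW(Y)$. For $y\in Y(\Bbbk)$ let $S_y$ be the set of $\theta\in\Z_2$ for which some $\xi\in\C_2$ satisfies
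\[
|\xi|\le1,\qquad\Delta_0(y;\xi,\theta)=\Delta_1(y;\xi,\theta)=0,\qquad c(y)+\pi\xi\ne0 .
\]
There is a finite set $\Sigma\subset\Z_2$, independent of $y$, such that every $S_y\setminus\Sigma$ is open.
\end{lemma}
\begin{proof}
By compactness of $\Z_2$ it suffices to find, for each $\theta_0\in\Z_2$, a punctured neighborhood which for every $y$ is either contained in $S_y$ or disjoint from it. We may take $\theta_0=0$. We are free to partition $Y$ into finitely many locally closed affine pieces and to substitute $\pi^k\theta$ for $\theta$.

We first show that these operations bring any $\Delta=\sum_b\delta_b(\xi)\theta^b\in\cW(Y)\langle\xi,\theta\rangle$ to one of the forms
\begin{equation}\label{prep}
\Delta=0\qquad\text{or}\qquad\Delta=\pi^l\theta^b\,P\cdot(\text{unit}),\quad P\in\cW(Y)\langle\theta\rangle[\xi]\ \text{ monic}.
\end{equation}
The closed sets $\{y:\delta_0(y;\cdot)=\dots=\delta_b(y;\cdot)=0\}$ decrease with $b$, so they stabilize. After a partition, either $\Delta=0$, or the series starts with a term $\delta_b\theta^b$ such that $\delta_b(y;\cdot)\ne0$ for all $y$. In the latter case the closed sets $\{y:\delta_b(y;\cdot)\equiv0\bmod\pi^k\}$ decrease with $k$ and have empty intersection, so one of them is empty. After a further partition, $\delta_b=\pi^k\delta$, where $\delta\bmod\pi$ is a polynomial in $\xi$ whose leading coefficient is a unit. Now substitute $\pi^{k+1}\theta$ for $\theta$. Then $\Delta$ becomes $\pi^l\theta^b$ times a series congruent to $\delta$ modulo $\pi$. The Weierstrass preparation theorem over the $\pi$-adically complete ring $\cW(Y)\langle\theta\rangle$ yields \eqref{prep}.

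For $\theta\ne0$ we may thus assume that each $\Delta_i$ is zero or a monic polynomial in $\xi$. If both are zero there is nothing to prove. Otherwise $|\xi|\le1$ is automatic. By Chevalley's theorem, the existence of $\xi$ is then a constructible condition on $c(y)$ and on the coefficients of the two polynomials. So there are finitely many elements of $\cW(Y)\langle\theta\rangle$ whose vanishing or non-vanishing at $(y,\theta)$ decides whether $\theta\in S_y$. Apply \eqref{prep} to these elements. Each becomes either zero or $\pi^l\theta^b$ times a unit, and then its vanishing does not depend on $\theta\neq0$.
\end{proof}

\subsection{Line bundles on an Artin-Schreier curve}\label{bundles}
Let $\tilde g\in W(\F)[z]$ be the coefficientwise Teichm\"uller lift of $\bar g$. For a perfect $\F$-algebra $\cR$ with a distinguished element $a$, consider the curve
\begin{equation}\label{curve}
C:\quad\eta^2+\eta=f_0(z),\qquad f_0(z)=[a]z+\tilde g(z),
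\end{equation}
over $W(\cR)$. Its usual projective model is smooth of genus $\gamma$ and has a single point $\infty$ over $z=\infty$. In the local parameter $\zeta=\eta/z^{\gamma+1}$,
\begin{equation}\label{zeta}
z\in\zeta^{-2}\big(1+\zeta W(\cR)[[\zeta]]\big),\qquad\eta\in\zeta^{-2\gamma-1}\big(1+\zeta W(\cR)[[\zeta]]\big).
\end{equation}
Let $\cA=W(\cR)[z,\eta]$ be the ring of functions on $C\setminus\infty$. The points over $z=0$ are $P_+=(0,0)$ and $P_-=(0,-1)$. We write $\pp\subset\cA$ for the ideal of $P_+$.

Modulo $2$, \eqref{curve} is a family of curves over the $a$-line $\mathbb A^1_\F$. Let $J\to\mathbb A^1_\F$ be its relative Jacobian, and let $J(\cR)$ be the group of $\cR$-points lying over $a$. Each fibre of the family is a double cover of the line with one branch point, so it has $2$-rank zero by the Deuring-Shafarevich formula. Multiplication by $2$ on $J$ is therefore finite, surjective and radicial, and it becomes an isomorphism after perfection. Hence
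\begin{equation}\label{divisible}
J(\cR)\ \text{ is uniquely $2$-divisible.}
\end{equation}

Let $\cG_j(\cR)$ be the group of isomorphism classes of line bundles on $C\bmod2^j$, of degree zero on the fibres, together with a trivialization at $\infty$ modulo $\zeta^j$. We write the group law additively. Thus $\cG_1(\cR)=J(\cR)$. The map $\cG_j(\cR)\to J(\cR)$ is onto, since line bundles on a curve over an affine base lift without obstruction. Its kernel has a finite filtration whose quotients come from $H^1(C,\mathcal O_C)$ and from the coefficients of the trivialization. These quotients are killed by $2^j$, so the kernel is killed by a power of $2$.

By \eqref{divisible} the map therefore has a unique section which is a homomorphism. Passing to the limit, we obtain a homomorphism
\begin{equation}\label{lift}
J(\cR)\longrightarrow\cG(\cR)=\varprojlim_j\cG_j(\cR),\qquad y\longmapsto\widetilde y .
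\end{equation}
It commutes with change of $\cR$, because a $2$-divisible group has no nonzero homomorphism to a group killed by a power of $2$.

As in the Krichever construction \cite{SW}, we attach Laurent series to each $G\in\cG(\cR)$. Let $L_j$ be the corresponding line bundles. For $k\ge2\gamma-1$ the first cohomology of $L_j(k\infty)$ vanishes on the fibres. Hence
\[
I_k(G)=\varprojlim_jH^0\big(L_j(k\infty)\big)
\]
is a projective $W(\cR)$-module of rank $k+1-\gamma$, and it commutes with reduction modulo $2$ and with change of $\cR$. The trivialization expands its elements in $\zeta^{-k}W(\cR)[[\zeta]]$. For $k\ge2\gamma$ we can choose $e_k$ with
\begin{equation}\label{ek}
I_k(G)=I_{k-1}(G)\oplus W(\cR)e_k,\qquad e_k\in\zeta^{-k}\big(1+\zeta W(\cR)[[\zeta]]\big).
\end{equation}
If $\cR=\Bbbk$, then the $L_j$ come from a line bundle on $C$ by Grothendieck's existence theorem. In this case $I(G)=\bigcup_kI_k(G)$ is its module of sections over $C\setminus\infty$, so $I(0)=\cA$ and $I(G+G')=I(G)I(G')$.

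We use three elements of $\cG(\cR_0)$, where $\cR_0=\cR(\mathbb A^1_\F)$, and keep their names after specialization. Let $G_0$ be $\mathcal O(\infty-P_+)$, trivialized by multiplication with $\zeta$. Let $G_1$ be $\mathcal O(P_--P_+)$ with its tautological trivialization. At every $a\in\Bbbk$ we have $I(G_0)=\zeta\pp$ and $I(G_1)=z^{-1}\pp^2$, hence
\begin{equation}\label{ideal}
I(G_0+nG_1)=\zeta z^{-n}\pp^{2n+1}.
\end{equation}
Let $q\in J(\cR_0)$ be the image of $G_1$, and put $G_2=G_1-\widetilde q$. The line bundles of $G_2$ and $-G_2$ are trivial modulo $2$. Lifting their generating sections gives
\begin{equation}\label{psi}
\psi\in I_{2\gamma-1}(G_2),\qquad\psi^*\in I_{2\gamma-1}(-G_2),\qquad\psi,\psi^*\equiv1+\mathcal O(\zeta)\pmod2 .
\end{equation}
In the decomposition $nG_1=\widetilde{nq}+nG_2$, the first term depends only on the point $nq$ of $J$. We show next that the second term depends analytically on $n$.

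\subsection{Interpolation of the Pad\'e problem}
Fix $\rho<1$ so close to $1$ that $R=\rho^{-2}$ satisfies $|\pi|R^{4N+2}<1$. For a Banach algebra $\cB$ over $F$, let $\cH(\cB)$ be the algebra of series $\sum_{i\in\Z}c_i\zeta^i$ with $c_i\in\cB$ and $|c_i|\rho^i\to0$ as $|i|\to\infty$, normed by $\max|c_i|\rho^i$. Put $\cH=\cH(\C_2)$.

We say that $b\in\cH(\cB)$ has \emph{order} $i$ if $\|\zeta^{-i}b-1\|<1$. If $\sup_{i\in\Z}\|\zeta^{-i}b_i-1\|<1$, the Neumann series shows that $\zeta^i\mapsto b_i$ extends to an isometric automorphism of the $\cB$-module $\cH(\cB)$. We then call $(b_i)$ a \emph{basis}. By \eqref{zeta}, the elements $z^j$ and $z^j\eta$ with $j\in\Z$ form a basis, and $\|z\|=R$.

Fix $x=[a]+\pi\xi$ as in \eqref{disc}. A hat will denote the closed $\C_2$-linear span in $\cH$. Thus $\widehat\cA$ consists of all $A_0+A_1\eta$, where $A_0,A_1$ are power series in $z$ converging for $|z|\le R$. Consider the power series
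\[
\Gamma(z)=\frac{e^{2f(z)}}{\sqrt{1+4f_0(z)}},\qquad\ln\Gamma=2(f-f_0)+\sum_{j\ge2}\frac{(-4f_0)^j}{2j}.
\]
The first summand has norm at most $|2\pi|R^{2N+1}$, and the $j$-th term has norm at most $(|2|R^{2N+1})^j$. So $\|\ln\Gamma\|<|2|$, the exponential converges, and $\|\Gamma-1\|<|2|$. Define
\begin{equation}\label{phi}
\varphi=\tfrac12(\Gamma-1)+\Gamma\eta\in\widehat\cA .
\end{equation}
At $P_+$ we have $1+2\eta=\sqrt{1+4f_0}$. Hence the Taylor series of $\varphi$ at $P_+$ is the function $\Phi$ of \eqref{hankel}. Moreover $\varphi$ has order $-2\gamma-1$, so the elements $z^j$ and $z^j\varphi$ form a basis. Those with $j\ge0$ span $\widehat\cA$, since $\Gamma$ is a unit. Let
\[
V=\text{closed span of }\{z^{-j}:j\ge0\}\cup\{z^{-j}\varphi:j\ge1\},\qquad U_n=z^{-n}\,\widehat{\pp^{2n+1}} .
\]

\begin{lemma}\label{intersect}
We have $s_n(x)=0$ if and only if $V\cap U_n\ne0$. Moreover, if $y=nq(a)\in J(\Bbbk)$, then
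\begin{equation}\label{Un}
U_{n+i}=\zeta^{-1}\psi^n\,\widehat I\big(G_0+iG_1+\widetilde y\,\big),\qquad i=0,1 .
\end{equation}
\end{lemma}
\begin{proof}
The intersection $z^nV\cap\widehat\cA$ consists of the elements $A_0+A_1\varphi$ with polynomials $A_0,A_1$ of degrees at most $n$ and $n-1$. The Taylor coefficients at $P_+$ are continuous functionals on $\widehat\cA$. So $z^nU_n$ is the subspace of $\widehat\cA$ on which the first $2n+1$ of them vanish. The first claim is now \eqref{pade}.

By \eqref{psi}, both $\|\psi-1\|$ and $\|\psi^*-1\|$ are at most $\max(\rho,|2|\rho^{1-2\gamma})<1$. Hence $\psi\psi^*\in\cA$ is a unit of $\widehat\cA$. Any $b\in I(G_2)$ equals $\psi\cdot(b\psi^*)(\psi\psi^*)^{-1}$, and $b\psi^*\in\cA$. Therefore $\widehat I(G_2)=\psi\widehat\cA$, and $\widehat I(G+G_2)=\psi\widehat I(G)$ for every $G$. Now \eqref{Un} follows from \eqref{ideal} and $nG_1=\widetilde y+nG_2$.
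\end{proof}

\begin{proposition}\label{interp}
There are an integer $e\ge0$ and a finite affine open cover of $J$ with the following property. For each member $Y$ of the cover and each $0\le r<2^e$ there exist $\Delta_0,\Delta_1\in\cW(Y)\langle\xi,\theta\rangle$ such that
\[
s_{n+i}\big([a]+\pi\xi\big)=0\iff\Delta_i(y;\xi,\theta)=0,\qquad i=0,1,
\]
whenever $n=r+2^e\theta$ with $\theta\in\Z_{\ge0}$, $a\in\Bbbk$, $y=nq(a)\in Y(\Bbbk)$ and $|\xi|\le1$.
\end{proposition}
\begin{proof}
For an affine open $Y\subset J$ let $\mathbf y\in J(\cR(Y))$ be the tautological point, and put $G=G_0+iG_1+\widetilde{\mathbf y}$. The reduction of $I_{2\gamma-1}(G)$ modulo $2$ comes from a vector bundle of rank $\gamma$ on $J$. We choose the cover so that these bundles, for $i=0,1$, are trivial on each $Y$. Then $I_{2\gamma-1}(G)$ is free, say with generators $b_1,\dots,b_\gamma$.

Let $\cB=\cW(Y)\langle\xi,\theta\rangle[\frac12]$ with its $\pi$-adic norm. The estimates above hold verbatim over $\cB$, with $a$ the coordinate on $\mathbb A^1_\F$. So $\varphi$ and $\psi$ are elements of $\cH(\cB)$ of orders $-2\gamma-1$ and $0$. Choose $e$ with $\|\psi^{2^e}-1\|<|2|$. Then
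\[
\Psi=\psi^r\exp\big(\theta\ln\psi^{2^e}\big)\in\cH(\cB)
\]
has order $0$, and it specializes to $\psi^n$ when $n=r+2^e\theta$.

With $e_k$ from \eqref{ek}, the following three families together form a basis of $\cH(\cB)$:
\begin{enumerate}
\item[(a)] $z^{-j}$ for $j\ge0$ and $z^{-j}\varphi$ for $j>\gamma$, of orders $0,1,2,\dots$;
\item[(b)] $\zeta^{-1},\dots,\zeta^{-2\gamma}$;
\item[(c)] $\zeta^{-1}\Psi e_k$ for $k\ge2\gamma$, of orders $-2\gamma-1,-2\gamma-2,\dots$.
\end{enumerate}
Expand in this basis the $2\gamma$ elements
\begin{equation}\label{extra}
z^{-1}\varphi,\dots,z^{-\gamma}\varphi,\qquad\zeta^{-1}\Psi b_1,\dots,\zeta^{-1}\Psi b_\gamma .
\end{equation}
Their coordinates along (b) form a square matrix over $\cB$. Let $\Delta_i$ be its determinant, multiplied by a power of $2$ so that it lies in $\cW(Y)\langle\xi,\theta\rangle$.

Now specialize at $(y,\xi,\theta)$. Since \eqref{lift} commutes with change of ring, $\widetilde{\mathbf y}$ becomes $\widetilde y$. Let $V'$ and $U'$ be the closed spans of (a) and (c). The first $\gamma$ elements of \eqref{extra} are a basis of $V/V'$. By \eqref{Un}, the last $\gamma$ span $U_{n+i}/U'$. They are independent there, because a nonzero element in the closed span of the $e_k$ involves some $\zeta^{-k}$ with $k\ge2\gamma$, while the $b_j$ do not. So $V\cap U_{n+i}\ne0$ exactly when the elements \eqref{extra} are dependent modulo $V'\oplus U'$. This is the condition $\Delta_i(y;\xi,\theta)=0$, and Lemma \ref{intersect} completes the proof.
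\end{proof}

\begin{proof}[Proof of Theorem \ref{SML}]
Apply Lemma \ref{skolem}, with $c=[a]$, to each of the finitely many pairs $(Y,r)$ in Proposition \ref{interp}. Discard the finitely many integers $r+2^e\theta$ with $\theta$ in one of the resulting sets $\Sigma$.

Let $n=r+2^e\theta$ be any remaining exceptional index, and write a common nonzero root in the form \eqref{disc}. Choose $Y$ containing $y=nq(a)$. Then $\theta\in S_y\setminus\Sigma$, so $\theta+2^l\Z_2\subset S_y$ for some $l\ge0$. The point $q(a)$ is defined over a finite field and thus has finite order $T$. For every $k\ge0$, the index $n'=n+2^{e+l}Tk$ satisfies $n'q(a)=y$ and $(n'-r)/2^e\in S_y$. By Proposition \ref{interp} it is exceptional.
\end{proof}

\subsection{Roots of small degree}
We need one more consequence of \eqref{AS}.

\begin{lemma}\label{smalldeg}
For every $d$ there is $T\ge1$ such that, if $T$ divides $n$, then $Q_n$ has no root of degree at most $d$ over $K$.
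\end{lemma}
\begin{proof}
After the rescaling by $\lambda\in F$, such a root reduces to an element $a$ of the extension $\F'/\F$ of degree $d!$. It suffices to find a suitable $T$ for each of these finitely many $a$.

We work with the reduced curve over $\F'$, inside $\F'((\zeta))$. By \eqref{hankel} and \eqref{AS}, $\bar s_n(a)=0$ if and only if $\bar V\cap z^{-n}\bar\pp^{2n+1}\ne0$, where
\[
\bar V=\F'[[z^{-1}]]+z^{-1}\F'[[z^{-1}]]\,\eta,\qquad\F'[[\zeta]]\subset\bar V\subset\zeta^{1-2\gamma}\F'[[\zeta]] .
\]
Since $q(a)$ has finite order, some power $(z^{-1}\bar\pp^2)^T$ is generated by a rational function $\omega$ which is a unit at $\infty$. Replacing $T$ by a multiple, we can arrange $\omega\equiv1\bmod\zeta^{2\gamma}$, so that $\omega\bar V=\bar V$. The vanishing of $\bar s_n(a)$ then depends only on $n\bmod T$, and $s_0=1$.
\end{proof}

\section{Proof of Theorem \ref{noAP}}\label{odd}

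We return to the normalization \eqref{fg}. Let $\mathbf w$ be a transcendence basis of $K$ over $\Q$, which is empty if $\un t$ is algebraic. By a \emph{place over $p$} we mean a valuation $v$ of $\overline K$ extending the $p$-adic Gauss valuation of $\Q(\mathbf w)$, with $v(p)=1$. A given nonzero element of $\overline K$ is a unit at all places over all large primes. Applying this to the discriminant of a generator of $K/\Q(\mathbf w)$, we see that $v(K^\times)=\Z$ for large $p$. For such $p$ we may also assume that $g$ is integral and that $\bar g'\ne0$.

\subsection{Primes close to $n$}
We keep the notation $D_j=\frac12j(j+1)$ for all $j\in\Z$.

\begin{lemma}\label{degree}
Fix $j\in\Z$. Let $p$ be a sufficiently large prime and $n=p+j$.
\begin{enumerate}
\item If $M\in K[x]$ divides $Q_n$, then $\deg M\equiv b\pmod p$ for an integer $b$ with $-B\le b\le D_j+B$.
\item If $j\in\{-1,0\}$, then all roots of $Q_n$ have positive valuation at all places over $p$.
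\end{enumerate}
\end{lemma}
\begin{proof}
Let $v$ be a place over $p$. Write $s_n=\sum c_ix^i$ and $\ell_i=i+p\,v(c_i)$. Since $D_n<p^2$, \eqref{hurwitz} gives $v(c_i)\ge-\lfloor i/p\rfloor$, so $\ell_i\ge0$. By \eqref{Qdef} the leading coefficient has valuation $-(n-\frac{p-1}2)$. Thus
\[
\ell_{D_n}=D_n-p\Big(n-\frac{p-1}2\Big)=D_j .
\]

Let $i_0$ be the least index for which $c_{i_0}$ is a unit. Lemma \ref{mult} gives $i_0\le B$. Then $i_0$ is the unique index minimizing $v(c_i)+\frac i{2B}$. Indeed, the value at $i_0$ is at most $\frac12$. It is at least $1$ for $i<i_0$, at least $\frac i{2B}$ for $i_0<i<p$, and at least $\frac p{2B}-1$ for $i\ge p$. So exactly $i_0$ roots, counted with multiplicity, have valuation greater than $\frac1{2B}$. We call the other roots \emph{large}, and give a large root $x$ the weight $1-p\,v(x)$.

Order the roots by decreasing valuation. If $i\ge i_0$ is a vertex of the Newton polygon, the last $D_n-i$ roots have total weight $D_j-\ell_i$. It follows that the positive weights add up to at most $D_j$. For $D_j=0$ this proves (2). All weights together add up to $D_j-i_0$, so the negative ones add up to at least $-i_0$. Any collection of large roots therefore has total weight in $[-B,D_j]$.

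The large roots of $M$ are the roots of a polynomial over the completion of $K$, so their valuations add up to an integer. Their total weight is thus an integer congruent to their number modulo $p$. Since $M$ has at most $B$ other roots, (1) follows.
\end{proof}

For $N=1$ the following periodicity was found by Kaneko and Ochiai \cite{KO}.

\begin{corollary}\label{period}
At every place over every sufficiently large prime $p$, we have $\bar Q_n=x^{D_n-D_j}\bar Q_j$ for all $n\ge j\ge-1$ with $n\equiv j\pmod p$.
\end{corollary}
\begin{proof}
It suffices to treat $n=j+p$. The cases $j=-1,0$ are Lemma \ref{degree}(2). The exponent $D_{j+p}-D_j=pj+D_p$ is affine in $j$ and divisible by $p$. So the factors $x^{D_{j+p}-D_j}$ drop out of the reduction of \eqref{rec}, and the claim follows by induction on $j$.
\end{proof}

\subsection{Clusters of primes}
Let $d(n)$ be the number of distinct common roots of $Q_n$ and $Q_{n+1}$, zero included. It is the degree of a divisor of $Q_n$ in $K[x]$. The next estimate is proved in Appendix \ref{app}.

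\begin{proposition}\label{few}
We have $d(n)=o(n^2)$ as $n\to\infty$.
\end{proposition}

Near a cluster of primes this weak estimate improves to a constant.

\begin{lemma}\label{cluster}
Fix integers $j_1>j_2>\dots>j_m$ with $m\ge D_{j_1}+2B+2$. If $n$ is sufficiently large and all $n-j_i$ are prime, then $d(n)\le D_{j_1}+B$.
\end{lemma}
\begin{proof}
By Lemma \ref{degree}, $d(n)\equiv b_i\pmod{n-j_i}$ with $-B\le b_i\le D_{j_i}+B$. Let $\phi$ be the polynomial of degree less than $m$ with $\phi(j_i)=b_i$ for all $i$. It belongs to a finite set of rational polynomials which does not depend on $n$. Let $c$ be a common denominator of their coefficients.

The integer $c\,(d(n)-\phi(n))$ is divisible by $\prod_i(n-j_i)$. It is also $\mathcal O(n^{m-1})$, since $m\ge3$. Hence $d(n)=\phi(n)$ for large $n$. Proposition \ref{few} now forces $\deg\phi\le1$, and the slope of $\phi$ is nonnegative because $d(n)\ge0$. If the slope were positive, then $b_1>\dots>b_m$ would be $m$ distinct integers in $[-B,D_{j_1}+B]$, which is impossible. So $d(n)=b_1$.
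\end{proof}

Distinct linear forms $a_iX+b_i$ with positive integer coefficients are called \emph{admissible} if their product has no fixed prime divisor. We use the Maynard-Tao theorem in the following form.

\begin{theo}[{\cite[Theorem 3.4]{May}}]\label{maynard}
For every $m$ there is $k$ with the following property. For any fixed admissible set of $k$ linear forms and all large $Z$, there are $\gg Z(\ln Z)^{-k}$ integers $X\in[Z,2Z]$ at which at least $m$ of the forms are prime.
\end{theo}

For every $T\ge1$ the forms
\begin{equation}\label{forms}
T\,(X+i\,k!)-1,\qquad i=1,\dots,k,
\end{equation}
are admissible. Their values are congruent to $-1$ modulo $T$ and have bounded differences.

\begin{lemma}\label{seeds}
There are infinitely many $j\ge0$ for which $Q_j$ and $Q_{j+1}$ are coprime.
\end{lemma}
\begin{proof}
Take $T$ from Lemma \ref{smalldeg} with $d=B$. Apply Theorem \ref{maynard} to \eqref{forms} with $m=2B+2$, and let $j$ be the smallest of the $m$ primes. Only finitely many patterns of differences occur. So Lemma \ref{cluster}, with $j_1=0$, gives $d(j)\le B$ once $j$ is large. A common root of $Q_j$ and $Q_{j+1}$ would then have degree at most $B$ over $K$. As $T$ divides $j+1$, the polynomial $Q_{j+1}$ has no such root.
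\end{proof}

\subsection{Conclusion of the proof}
Suppose that an infinite progression of difference $T$ consists of exceptional indices. Apply Theorem \ref{maynard} to \eqref{forms} with $m=D_T+2B+2$. To each resulting cluster of primes attach the first term $n$ of the progression which is at least its smallest prime. Then Lemma \ref{cluster} applies with $0\le j_1<T$. For large $Z$ we obtain a set $\mathcal N_Z\subset[Z,3TZ]$ of exceptional indices with
\begin{equation}\label{NZ}
\#\mathcal N_Z\gg Z(\ln Z)^{-k},\qquad d(n)\le D_T+B\quad(n\in\mathcal N_Z).
\end{equation}
For $n\in\mathcal N_Z$ let $x_n\ne0$ be a common root of $Q_n$ and $Q_{n+1}$. Its degree over $\Q(\mathbf w)$ is at most $\delta=(D_T+B)[K:\Q(\mathbf w)]$. We show that its norm is too small for the primes which divide it.

\smallskip
\textbf{Size of the norm.} Choose a nonzero $\lambda\in\Z[\mathbf w]$ such that the coefficients of $g(\lambda z)$ are integral over $\Z[\mathbf w]$. By \eqref{int}, $\lambda x_n$ is integral over $\Z[\mathbf w]$. The product $H_n$ of its conjugates is thus a nonzero element of $\Z[\mathbf w]$.

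Give $\mathbf w$ algebraically independent complex values of modulus one. All conjugates of the coefficients of $g(\lambda z)$ are then bounded, uniformly in this choice. By \eqref{int}, all conjugates of $\lambda x_n$ are $\mathcal O(n^2)$. These values of $\mathbf w$ are dense in the unit torus, so Cauchy's inequality shows that
\begin{equation}\label{upper}
\text{all coefficients of $H_n$ are }\mathcal O\big(Z^{2\delta}\big).
\end{equation}

\textbf{Prime divisors of the norm.} Fix $r>8\delta$ distinct indices $j_1,\dots,j_r$ as in Lemma \ref{seeds}. Choose $p_0$ so that, for all $p>p_0$, Corollary \ref{period} holds, the resultants of the pairs $Q_{j_i},Q_{j_i+1}$ are units at all places over $p$, and $p$ divides no difference of two of the $j_i$.

Let $p>p_0$ divide $n-j_i$, and let $v$ be a place over $p$. If $x_n$ were a unit at $v$, then Corollary \ref{period} would make its reduction a common root of $\bar Q_{j_i}$ and $\bar Q_{j_i+1}$. Hence $v(x_n)>0$ at every place over $p$, and $p$ divides all coefficients of $H_n$. Write $\operatorname{rad}$ for the product of the distinct prime factors of an integer. By \eqref{upper},
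\begin{equation}\label{rad}
\prod_{i=1}^r\operatorname{rad}(n-j_i)=\mathcal O\big(Z^{2\delta}\big),\qquad n\in\mathcal N_Z .
\end{equation}

\textbf{Counting.} The series
\[
\sum_{l\ge1}\frac1{l^{1/4}\operatorname{rad}(l)}=\prod_p\Big(1+\frac1{p\,(p^{1/4}-1)}\Big)
\]
converges. So only $\mathcal O(Z^{1/2})$ positive integers $l\le3TZ$ have $\operatorname{rad}(l)\le Z^{1/4}$. By \eqref{NZ}, for large $Z$ some $n\in\mathcal N_Z$ satisfies $\operatorname{rad}(n-j_i)>Z^{1/4}$ for all $i$. Since $r/4>2\delta$, this contradicts \eqref{rad}. Theorem \ref{noAP} follows, and with it Theorem \ref{main}. \qed

\appendix
\section{Proof of Proposition \ref{few}}\label{app}

We construct a differential polynomial which vanishes to high order at all poles with $|\kappa|\ge2$. This is an auxiliary function argument in the manner of Stepanov \cite{St}; compare also Yamanoi's estimate for intersections with subvarieties of higher codimension \cite{Yam}. We begin with the required non-vanishing.

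\begin{lemma}\label{zero}
Fix $k$. For all large $n$, no nonzero complex polynomial $\Theta$ of degree at most $k$ satisfies $\Theta\big(x,u_n,u_n',\dots,u_n^{(2N-1)}\big)=0$.
\end{lemma}
\begin{proof}
If $u^{(i)}$ is given weight $i+1$, then $E_l[u]$ is homogeneous of weight $2l+1$ and has linear part $u^{(2l)}$. Solving \eqref{PII} for the term $xu$, we find a unique formal solution $u=\sum_{i\ge1}a_i(\alpha)x^{-i}$, and $a_i\in\alpha\,\C[\alpha]$. At $\alpha=n+1$ it is the expansion of $u_n$ at infinity. The series $y=(u/\alpha)|_{\alpha=0}$ solves
\[
Ly=1,\qquad L=\pa^{2N}-\sum_{l=1}^{N-1}(2l+1)t_{2l+1}\pa^{2l}-x .
\]

We claim that $y,y',\dots,y^{(2N-1)}$ are algebraically independent over $\C(x)$. This is a standard argument in differential Galois theory \cite{PS}. The operator $L$ has order $2N$ and the single slope $(2N+1)/(2N)$ at infinity, so it is irreducible \cite{Ka}. The equation $Ly=1$ has no rational solution: such a solution would be a nonzero polynomial, and $L$ raises the degree by one.

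Take a Picard-Vessiot field of $\pa L$ containing $y$. Its Galois group acts faithfully on the affine space of solutions of $Ly=1$, with irreducible linear part. The translations in the group form an invariant subspace. If this subspace were zero, the group would be reductive and would fix a solution, which would then be rational. So the group contains all translations. A polynomial relation for $y$ therefore holds for every solution of $Ly=1$. Since the Wronskian matrix of $L$ is invertible, the relation is trivial. This proves the claim.

Now list the Laurent coefficients of the monomials of degree at most $k$ in $x$, $u/\alpha$ and the first $2N-1$ derivatives of $u/\alpha$. They form a matrix over $\C[\alpha]$ with finitely many rows, and these rows are independent at $\alpha=0$. Some maximal minor is thus a nonzero polynomial in $\alpha$, and it does not vanish at $\alpha=n+1$ for large $n$.
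\end{proof}

\begin{proof}[Proof of Proposition \ref{few}]
Let $x_0$ be a common root of $Q_n$ and $Q_{n+1}$. With $\tau=x-x_0$, write
\[
u_n=\frac\kappa\tau+\sum_{j\ge1}c_j\tau^{j-1}.
\]
Lemma \ref{local} gives $|\kappa|\ge2$. The leading term of \eqref{PII} gives $E_N[\kappa/\tau]=0$. This is a polynomial equation in $\kappa$ with linear term $(2N)!\,\kappa$, so $\kappa$ lies in a finite set depending only on $N$.

The linearization of $E_N$ at $\kappa/\tau$ sends $\tau^{j-1}$ to $\chi_\kappa(j)\tau^{j-2N-1}$, where $\chi_\kappa$ is a monic polynomial of degree $2N$. The mKdV flow $\pa E_N$ commutes with the flows $u_x$ and $\pa E_1$, and it vanishes at $\kappa/\tau$. Its linearization there therefore annihilates
\[
\pa(\kappa/\tau)=-\kappa\tau^{-2}\qquad\text{and}\qquad\pa E_1[\kappa/\tau]=6\kappa(\kappa^2-1)\tau^{-4}.
\]
Both are nonzero, so $\chi_\kappa(-1)=\chi_\kappa(-3)=0$. Hence $\chi_\kappa$ has at most $2N-2$ positive integer roots. Call $x_0$ and the $c_j$ with $\chi_\kappa(j)=0$ the \emph{parameters} of the pole. There are at most $2N-1$ of them.

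The coefficient of $\tau^{j-2N-1}$ in \eqref{PII} expresses $\chi_\kappa(j)c_j$ as a polynomial in $x_0,c_1,\dots,c_{j-1}$. This polynomial has weight at most $j$ if $c_i$ has weight $i$ and $x_0$ has weight one. By induction, each $c_j$ is a polynomial of degree at most $j$ in the parameters. For given $n$ and $\kappa$ these polynomials are the same at all poles.

Substitute the resulting universal series into a polynomial $\Theta(x,u,\dots,u^{(2N-1)})$ of degree at most $k$. The coefficient of $\tau^i$ vanishes for $i<-2Nk$, and otherwise has degree at most $i+2Nk$ in the parameters. Fix an integer $\Lambda\ge1$, and require that these coefficients vanish identically for all $i<\Lambda k$ and all $\kappa$. This imposes $\mathcal O(k^{2N})$ linear conditions, with a constant depending only on $N$ and $\Lambda$. The polynomial $\Theta$ has $\binom{k+2N+1}{2N+1}$ coefficients. So for some $k=k(N,\Lambda)$ and every $n$ there is a nonzero solution $\Theta$.

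For large $n$, Lemma \ref{zero} shows that $\Theta(x,u_n,\dots,u_n^{(2N-1)})$ is a nonzero rational function. It vanishes to order at least $\Lambda k$ at each common root. Since $u_n$ has at most $D_n+D_{n+1}=(n+1)^2$ poles, this function has at most $2Nk(n+1)^2+k$ poles on the Riemann sphere, counted with multiplicity. Therefore
\[
\Lambda\,d(n)\le2N(n+1)^2+1
\]
for all large $n$. As $\Lambda$ is arbitrary, $d(n)=o(n^2)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AR} W. Adams, M. Razar, Multiples of points on elliptic curves and continued fractions, Proc. London Math. Soc. \textbf{41} (1980), 481--498.
\bibitem{AM} M. Adler, J. Moser, On a class of polynomials connected with the Korteweg-de Vries equation, Comm. Math. Phys. \textbf{61} (1978), 1--30.
\bibitem{BBB} F. Balogh, M. Bertola, T. Bothner, Hankel determinant approach to generalized Vorob'ev-Yablonski polynomials and their roots, Constr. Approx. \textbf{44} (2016), 417--453. We follow the numbering of arXiv:1504.00440.
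\bibitem{BB} M. Bertola, T. Bothner, Zeros of large degree Vorob'ev-Yablonski polynomials via a Hankel determinant identity, Int. Math. Res. Not. (2015), 9330--9399.
\bibitem{BM} R. Buckingham, P. Miller, Large-degree asymptotics of rational Painlev\'e-II functions: noncritical behaviour, Nonlinearity \textbf{27} (2014), 2489--2578.
\bibitem{Bu1} A. Buium, Geometry of $p$-jets, Duke Math. J. \textbf{82} (1996), 349--367.
\bibitem{Bu2} A. Buium, An approximation property for Teichm\"uller points, Math. Res. Lett. \textbf{3} (1996), 453--457.
\bibitem{CM} P. Clarkson, E. Mansfield, The second Painlev\'e equation, its hierarchy and associated special polynomials, Nonlinearity \textbf{16} (2003), R1--R26.
\bibitem{FOU} S. Fukutani, K. Okamoto, H. Umemura, Special polynomials and the Hirota bilinear relations of the second and the fourth Painlev\'e equations, Nagoya Math. J. \textbf{159} (2000), 179--200.
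\bibitem{KO} M. Kaneko, H. Ochiai, On coefficients of Yablonskii-Vorob'ev polynomials, J. Math. Soc. Japan \textbf{55} (2003), 985--993.
\bibitem{Ka} N. Katz, On the calculation of some differential Galois groups, Invent. Math. \textbf{87} (1987), 13--61.
\bibitem{KD} N. Kudryashov, M. Demina, The generalized Yablonskii-Vorob'ev polynomials and their properties, Phys. Lett. A \textbf{372} (2008), 4885--4890.
\bibitem{Mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.
\bibitem{May} J. Maynard, Dense clusters of primes in subsets, Compos. Math. \textbf{152} (2016), 1517--1554; arXiv:1405.2593.
\bibitem{PS} M. van der Put, M. Singer, \emph{Galois Theory of Linear Differential Equations}, Springer, 2003.
\bibitem{SW} G. Segal, G. Wilson, Loop groups and equations of KdV type, Publ. Math. IH\'ES \textbf{61} (1985), 5--65.
\bibitem{St} S. A. Stepanov, On the number of points of a hyperelliptic curve over a finite prime field, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{33} (1969), 1171--1181.
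\bibitem{WZ} C. Wu, G. Zhang, Zeros of the generalized Wronskian-Hermite polynomials, arXiv:2607.29027.
\bibitem{Yam} K. Yamanoi, Holomorphic curves in abelian varieties and intersections with higher codimensional subvarieties, Forum Math. \textbf{16} (2004), 749--788.
\bibitem{YY} B. Yang, J. Yang, Rogue wave patterns in the nonlinear Schr\"odinger equation, Physica D \textbf{419} (2021), 132850; arXiv:2101.00383.
\bibitem{Z} U. Zannier, Hyperelliptic continued fractions and generalized Jacobians, Amer. J. Math. \textbf{141} (2019), 1--40.
\end{thebibliography}

\end{document}
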